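# A short proof of Kihara's realizability separations between LLPO and weak König's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara separated LLPO, robust division, binary expansion, the intermediate value theorem and weak König's lemma by realizability models of IZF. We give a short proof of his theorem. Our five models come from one construction: a compact set of realizers is supplied with countably many compact subsets, and a condition is imposed on their sizes. The separations then follow from compactness, the Baire category theorem and Kleene's tree.

## 1. The theorem

A sequence $(q_n)$ is *regular* if $|q_n-q_m|<2^{-n}$ for all $m\ge n$. As in [5], reals are represented by regular sequences of rationals. Continuous functions on $[0,1]$ are represented by regular sequences, in the supremum norm, of rational polygonal functions. We consider five principles.

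- **LLPO:** for all reals $x,y$, either $x\le y$ or $y\le x$.
- **RDIV:** if $0\le x\le y\le1$, then $x=yz$ for some $z\in[0,1]$.
- **BE:** every real in $[0,1]$ has a binary expansion.
- **IVT:** every continuous $f:[0,1]\to[-1,1]$ with $f(0)f(1)<0$ has a zero.
- **WKL:** every infinite binary tree has an infinite path.

They are equivalent under countable choice. Answering a question of Ishihara and Nemoto, Kihara proved the following.

**Theorem** ([5, Theorem 1.1]). *Each of the following theories is realizable over a suitable site.*

1. IZF + LLPO + ¬RDIV + ¬BE.
2. IZF + RDIV + ¬BE.
3. IZF + BE + ¬RDIV.
4. IZF + RDIV + BE + ¬IVT.
5. IZF + IVT + ¬WKL.

**Previous work.** Kihara's is the only proof I know. He obtains a site by closing a problem under finitely many adaptive oracle calls, using the reduction games of Hirschfeldt and Jockusch [4]. He must then determine what such iterated calls can achieve. For this he translates the principles into variants of König's lemma [1] and invokes normal forms for iterated choice problems [6, 7]. He then defeats all strategies by stage-by-stage constructions based on the recursion theorem.

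**What is new.** We prove the same theorem, with the same notions of site and realizability, using different sites. They are defined by size conditions that are visibly preserved under composition, so iterated oracle calls never have to be analysed. The games, translations, normal forms and stage-by-stage constructions are all unnecessary. We do not treat the further results of [5] on auxiliary principles.

**Borrowed ideas.** Realizability with compact sets is due to Lifschitz [8] and van Oosten [10]. Baire category was used as a separation tool by Brattka and Gherardi [2, Proposition 4.9] and by Le Roux and Pauly [7, Theorem 2.4]. The behaviour of division near $(0,0)$ is exploited in [6]. Item 5 rests on the classical contrast between bisection and Kleene's tree.

The new argument occupies Sections 2 and 3. Section 4 verifies the standard facts about realizability, following McCarty [9] and Chen and Rathjen [3]. It includes the soundness of IZF, for which [5] refers to the argument in [3]. No result of [5] is used. The metatheory is ZFC.

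## 2. Five sites

We use the Kleene–Vesley relative combinatory algebra. This is Baire space $\mathbb B=\omega^\omega$ with Kleene's application $ab$ and the subalgebra of computable elements. Application is a partial computable operation, hence continuous on its domain. Every partial computable operation is carried out by a computable element, and $\lambda$-abstractions are always defined. We fix numerals $\underline n$ and a computable bijective pairing $\langle\cdot,\cdot\rangle$ with projections $\pi_0,\pi_1$.

A *site* over this algebra is given by a map $\mathbf j:D\to\mathcal P(\mathbb B)$, where $D\subseteq\mathbb B$, for which there are computable $\eta,\mathsf u,\mu$ with

$$
\mathbf j(\eta x)=\{x\},\qquad
\mathbf j(\mathsf uae)=\{ad:d\in\mathbf j(e)\},\qquad
\mathbf j(\mu e)=\bigcup_{d\in\mathbf j(e)}\mathbf j(d).
$$

Each equation is required whenever all terms on its right side are defined.

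### Compact sets

For $c\in\mathbb B$, read each $c(n)$ as a finite set of strings. Let $T_c$ be the tree of strings $\sigma$ such that $\sigma{\upharpoonright}n\in c(n)$ for all $n\le|\sigma|$. Its levels are finite, so its set of paths $[c]$ is compact. We call $c$ a *code* of $[c]$. The following facts are standard.

**Lemma 1.**

(a) *For a $\Pi^0_1$ predicate $P$, a code of $\{y\in[c]:P(x,y)\}$ can be computed from $c$ and $x$.*

(b) *If $ay$ is defined for all $y\in[c]$, then codes of $\bigcup_{y\in[c]}[ay]$ and of $\{ay:y\in[c]\}$ can be computed from $a$ and $c$.*

(c) *If $[c]=\{y\}$, then $y$ can be computed from $c$.*

(d) *If $c_n\to c$ and $y_n\in[c_n]$, then a subsequence of $(y_n)$ converges to a point of $[c]$.*

*Proof.* (a) Delete from $c(n)$ the strings on which $P$ is refuted within $n$ steps.

(b) Given $n$, search for a level $m_n\ge n$ of $T_c$ on which every string $\sigma$, used in place of $y$, yields the first $n+1$ entries of $ay$ within $m_n$ steps. König's lemma guarantees success. For each such $\sigma$, these entries determine the $n$th level $L(\sigma,n)$ of a tree. Let $c'(n)$ be the union of these finite sets. Clearly $[ay]\subseteq[c']$ for all $y\in[c]$.

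Conversely, let $z\in[c']$. Choose $\sigma_n$ on level $m_n$ with $z{\upharpoonright}n\in L(\sigma_n,n)$. A subsequence of $(\sigma_n)$ converges to some $y\in[c]$. For each $k$, its late terms yield the true value of $(ay)(k)$, so $z{\upharpoonright}k\in(ay)(k)$. Hence $z\in[ay]$.

The image is the special case of a union of singletons.

(c) Search for a nonempty level $m\ge n$ whose strings all agree on their first $n$ entries. It exists by König's lemma and gives $y{\upharpoonright}n$.

(d) For each $k$, almost all the strings $y_n{\upharpoonright}k$ lie in the finite set $c(k)$. Take a diagonal subsequence. ∎

### The construction

Split each $e\in\mathbb B$ into countably many columns, and read them as codes of compact sets

$$K(e);\quad K_0(e),\ K_1(e),\ K_2(e),\ \dots$$

Call the sets $K_i(e)$ the *pieces*. Say that $e$ is *proper* if its pieces are subsets of $K(e)$ and are not all empty.

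For $s=1,\dots,5$, let $D_s$ be the set of proper $e$ satisfying condition $s$ below. Put $\mathbf j_s(e)=K(e)$ for $e\in D_s$. The last two columns show what we shall prove.

| $s$ | Condition | Holds | Fails |
|---|---|---|---|
| 1 | conditions 2 and 3 | LLPO | RDIV, BE |
| 2 | every piece has at most one point | RDIV | BE |
| 3 | $K(e)$ is finite | BE | RDIV |
| 4 | every piece is finite | RDIV, BE | IVT |
| 5 | some piece has exactly one point | IVT | WKL |

Note that $D_1=D_2\cap D_3$ and $D_2\cup D_3\subseteq D_4$.

**Lemma 2.** *Each $\mathbf j_s$ gives a site. Moreover, $\mu$ is total, and $\mathsf ua$ is total whenever $a$ is.*

*Proof.* Let all the sets coded by $\eta x$ be $\{x\}$. Let $\mathsf uae$ code the images under $a$ of the sets coded by $e$. Define $\mu$ by

$$
K(\mu e)=\bigcup_{d\in K(e)}K(d),\qquad
K_{(i,k)}(\mu e)=\bigcup_{d\in K_i(e)}K_k(d),
$$

where $(i,k)$ is a bijective pairing on $\omega$. By Lemma 1(b), these operations are computable and have the stated totality.

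Clearly $\eta x$ is proper and satisfies every condition. Taking images preserves properness and every condition.

For $\mu$, suppose $e\in D_s$ and $K(e)\subseteq D_s$. The pieces of $\mu e$ lie in $K(\mu e)$. Choosing $i$, then $d\in K_i(e)$, then a nonempty $K_k(d)$, gives a nonempty piece. For $s=5$, choose both $K_i(e)$ and $K_k(d)$ to be singletons; the resulting piece is a singleton. Conditions 3 and 4 are preserved because a finite union of finite sets is finite. Condition 2 is preserved because a union of at most one set, with at most one point, has at most one point. Condition 1 follows. ∎

## 3. The separations

Each of the five principles has the form

$$\forall x\in\mathbb B\,\bigl(A(x)\to\exists y\in\mathbb B\;S(x,y)\bigr).$$

Here $S$ is $\Pi^0_1$, and $A$ is a conjunction of $\Pi^0_1$ and $\Sigma^0_1$ formulas. For LLPO, the entry $y(0)$ selects a true inequality. We call $x$ an *instance* if $A(x)$ holds, and $y$ a *solution* of $x$ if $S(x,y)$ holds.

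An *$s$-solver* is an $a\in\mathbb B$ such that, for every instance $x$, we have $ax\in D_s$ and $K(ax)$ consists of solutions of $x$. The following routine fact is proved in Section 4.

**Proposition 3.** *Over each $\mathbf j_s$, all theorems of IZF are realizable. Each of the five principles is realizable if it has a computable $s$-solver. Its negation is realizable if it has no $s$-solver.*

It remains to verify the table in terms of solvers.

### Four computable solvers

All the codes below are computable from the instance by Lemma 1(a,b). We write $0.p$ for the value of a finite or infinite binary expansion $p$.

**LLPO has a 1-solver.** Let $K$ consist of those of the two sequences $0^\omega,1^\omega$ that are solutions. Take the pieces $K\cap\{i^\omega\}$.

**BE has a 3-solver, hence a 4-solver.** Let $K$ and all the pieces be $\{p\in2^\omega:0.p=x\}$. This set has one or two points.

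**RDIV has a 2-solver, hence a 4-solver.** Let $C$ be the compact set of regular sequences with $q_n\in2^{-n-2}\mathbb Z\cap[0,1]$. From any representative of $z\in[0,1]$ we can compute one in $C$, by choosing $q_n$ with $|q_n-z|<2^{-n-1}$.

Given $x\le y$, compute $z_i\in C$ representing $x/\max(y,2^{-i})$, and put

$$K=\{z\in C:x=yz\},\qquad K_i=K\cap\{z_i\}.$$

If $y=0$, then every $z_i$ lies in $K$. If $y>0$, then $z_i\in K$ for large $i$.

**IVT has a 5-solver.** Put

$$K=\bigl\{p\in2^\omega:\ f\bigl(0.(p{\upharpoonright}n)\bigr)\cdot f\bigl(0.(p{\upharpoonright}n)+2^{-n}\bigr)\le0\text{ for all }n\bigr\}.$$

By continuity, $f(0.p)=0$ for every $p\in K$. As pieces take $K$ itself and the sets $K\cap\{\tau10^\omega\}$ for $\tau\in2^{<\omega}$.

Consider the usual bisection of $[0,1]$. If it never meets a midpoint where $f$ vanishes, then exactly one half qualifies at each step, and $K$ is a singleton. If it meets such a midpoint $0.\tau1$, then $\tau10^\omega\in K$. Either way some piece is a singleton. Finally, take the images of all these sets under the map sending $p$ to the regular sequence $(0.(p{\upharpoonright}n))_n$.

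### Four impossibility proofs

Three of these share one observation. Fix RDIV, BE or IVT. Let $Q$ be a nonempty set of its rational inputs: pairs of rationals, rationals, or rational polygonal functions. Give $Q$ the appropriate maximum metric. Let $X$ be the set of regular sequences from $Q$, and assume that every member of $X$ is an instance.

The set $X$ is closed in $Q^\omega$, where each factor is now taken discrete. So the Baire category theorem applies to $X$.

Call a closed set $F\subseteq\mathbb B$ *forced at* $v\in Q$ if there are $w\in Q$ arbitrarily close to $v$ all of whose solutions lie in $F$.

**Lemma 4.** *Let $a$ be an $s$-solver.*

(i) *For every $v\in Q$, the set $K(a(v^\omega))$ meets every closed set forced at $v$.*

(ii) *There is a nonempty open $U\subseteq Q$ such that, for every $v\in U$, a single piece $K_i(ax)$ with $x\in X$ meets every closed set forced at $v$.*

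*Proof.* We prove (ii) first. The sets $\{x\in X:K_i(ax)\ne\emptyset\}$ cover $X$, and they are closed by Lemma 1(d). By Baire's theorem, one of them has nonempty interior. So there are $i$ and an initial segment $\sigma=(q_0,\dots,q_k)$ of a member of $X$ such that $K_i(ax)\neq\emptyset$ whenever $x\in X$ extends $\sigma$. Let

$$U=\{v\in Q:|v-q_n|<2^{-n}\text{ for all }n\le k\}.$$

This set is open and contains $q_k$.

Let $v\in U$, put $x=\sigma v^\omega\in X$, and let $F$ be forced at $v$. For each $n$, choose $w_n$ with all its solutions in $F$, so close to $v$ that $x_n=\sigma v^nw_n^\omega$ is regular. Choose $y_n\in K_i(ax_n)\subseteq F$. Since $x_n\to x$, Lemma 1(d) gives a point of $K_i(ax)\cap F$.

For (i), repeat the last paragraph with $\sigma$ empty and $K$ in place of $K_i$. ∎

**RDIV has no 3-solver, hence no 1-solver.** Let $Q$ consist of the rational pairs $0\le x\le y\le1$. For rational $t\in[0,1]$ and small rational $\delta>0$, the solutions of $(t\delta,\delta)$ are the representatives of $t$. So infinitely many disjoint closed sets are forced at $(0,0)$. By Lemma 4(i), any solver $a$ has some $K(ax)$ infinite.

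**BE has no 2-solver, hence no 1-solver.** Let $Q=\mathbb Q\cap[0,1]$. Given a solver, take $U$ from Lemma 4(ii) and a dyadic $v=m/2^k\in U\cap(0,1)$. Every expansion $p$ of a number below $v$ has $0.(p{\upharpoonright}k)<v$. Every expansion of a number above $v$ has $0.(p{\upharpoonright}k)\ge v$. Thus two disjoint closed sets are forced at $v$, and some piece has at least two points.

**IVT has no 4-solver.** Let $Q$ consist of the rational polygonal functions $g:[0,1]\to[-1,1]$ with $g(0)=-1$ and $g(1)=1$. Given a solver, take $U$ from Lemma 4(ii). Choose $g\in U$ and a rational $\varepsilon\in(0,1)$ such that $U$ contains the closed $\varepsilon$-ball about $g$.

For rational $t,\delta$ with $|t|<\varepsilon$ and $0\le\delta<1$, let $h_{t,\delta}$ be the polygonal function through

$$(-1,-1),\quad(-\varepsilon,-\delta),\quad(t,0),\quad(\varepsilon,\delta),\quad(1,1).$$

The function $v=h_{t,0}\circ g$ does not depend on $t$. It is within $\varepsilon$ of $g$, so it lies in $U$. For $\delta>0$, the function $h_{t,\delta}\circ g\in Q$ is within $\delta$ of $v$, and its zero set is exactly $g^{-1}(t)$.

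Hence the closed set of representatives of points of $g^{-1}(t)$ is forced at $v$. These sets are disjoint for distinct $t$, so some piece is infinite.

**WKL has no 5-solver.** Suppose $a$ is one, and let $\Phi^a_n$ be the $n$th partial $a$-computable function. Let $T$ be Kleene's tree relative to $a$. It consists of the binary strings $\sigma$ with $\sigma(n)\ne\Phi^a_n(n)$ whenever $n<|\sigma|$ and that computation halts within $|\sigma|$ steps. This tree is infinite and $a$-computable, and it has no $a$-computable path.

But $aT$ is $a$-computable, and one of its pieces consists of a single path of $T$. That path is $a$-computable by Lemma 1(c), a contradiction.

This verifies the table. By Proposition 3, the site given by $\mathbf j_s$ realizes item $s$ of the Theorem. ∎

## 4. The standard facts: proof of Proposition 3

### The interpretation

As in [3, 5], IZF has the natural numbers as urelements. Its language has $\in$, $=$, predicates $\mathbf N$ and $\mathbf{Set}$, and symbols for the primitive recursive relations.

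The universe $V$ is generated inductively. It consists of the numbers and the *names*, a name being a set of pairs $(p,c)$ with $p\in\mathbb B$ and $c\in V$. Numbers contain no pairs. Write $\operatorname{ran}a=\{c:\exists p\ (p,c)\in a\}$.

Fix $s$. For $Y\subseteq\mathbb B$, put

$$JY=\{e\in D_s:K(e)\subseteq Y\}.$$

Thus $J\emptyset=\emptyset$. Products of subsets of $\mathbb B$ are formed with the pairing.

We now state Kihara's realizability clauses in terms of the set $\|\varphi\|$ of realizers of $\varphi$. The set $\|\mathbf N(a)\|$ is $\{\underline a\}$ if $a$ is a number, and is empty otherwise. A primitive recursive relation, $\mathbf{Set}(a)$, or an equation with a number on either side has value $\mathbb B$ if true and $\emptyset$ if false. The remaining clauses are

$$
\begin{aligned}
\|a\in b\|&=J\textstyle\bigcup_{(p,c)\in b}\bigl(\{p\}\times\|a=c\|\bigr),\\
\|a=b\|&=J\bigl(I(a,b)\times I(b,a)\bigr)\quad\text{for names }a,b,\\
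\|\varphi\wedge\psi\|&=\|\varphi\|\times\|\psi\|,\\
\|\varphi\vee\psi\|&=J\bigl((\{\underline0\}\times\|\varphi\|)\cup(\{\underline1\}\times\|\psi\|)\bigr),\\
\|\varphi\to\psi\|&=\{e:er\in\|\psi\|\text{ for all }r\in\|\varphi\|\},\\
\|\forall x\,\varphi\|&=J\textstyle\bigcap_{a\in V}\|\varphi(a)\|,\\
\|\exists x\,\varphi\|&=J\textstyle\bigcup_{a\in V}\|\varphi(a)\|,
\end{aligned}
$$

where $I(a,b)=\{g:gp\in\|c\in b\|\text{ for all }(p,c)\in a\}$. Finally, $\|\neg\varphi\|$ is $\mathbb B$ if $\|\varphi\|$ is empty, and is empty otherwise.

Write $e\Vdash\varphi$ for $e\in\|\varphi\|$. A sentence is *realizable* if it has a computable realizer. All algorithms below may depend on the formulas involved, but not on their parameters from $V$.

### Logic

For each $\varphi$ there is a computable $\chi_\varphi$ mapping $J\|\varphi\|$ into $\|\varphi\|$. For $\mathbf N(a)$, use Lemma 1(c). For conjunctions and implications, put

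$$
\chi_{\varphi\wedge\psi}e=\langle\chi_\varphi(\mathsf u\pi_0e),\chi_\psi(\mathsf u\pi_1e)\rangle,\qquad
\chi_{\varphi\to\psi}e=\lambda r.\chi_\psi(\mathsf u(\lambda d.dr)e).
$$

In all other cases $\|\varphi\|$ is $\emptyset$, $\mathbb B$ or of the form $JY$, so the total map $\mu$ works.

Consequently, if $f$ maps $Y$ into $\|\psi\|$, then $e\mapsto\chi_\psi(\mathsf ufe)$ maps $JY$ into $\|\psi\|$. When computing a realizer, we may therefore *open* an element of $JY$, that is, proceed as if we had an element of $Y$.

The usual realizers now verify intuitionistic logic. One inserts $\eta$ in the introduction rules for $\vee,\forall,\exists$, and opens in their elimination rules.

### Equality

By the fixed-point theorem, take a computable $\iota$ with $\iota p=\eta\langle p,\eta\langle\iota,\iota\rangle\rangle$. Induction on rank shows that $\eta\langle\iota,\iota\rangle\Vdash a=a$, and that $\iota p\Vdash c\in a$ whenever $(p,c)\in a$.

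Write $(d\leftarrow e;\,M)$ for $\mu(\mathsf u(\lambda d.M)e)$. Symmetry is realized by the total map

$$e\mapsto(d\leftarrow e;\ \eta\langle\pi_1d,\pi_0d\rangle).$$

For transitivity, use the fixed-point theorem to define

$$
\begin{aligned}
\mathsf t\,e\,e'&=\bigl(d\leftarrow e;\ d'\leftarrow e';\ \eta\langle\mathsf c(\pi_0d)(\pi_0d'),\ \mathsf c(\pi_1d')(\pi_1d)\rangle\bigr),\\
\mathsf c\,g\,g'&=\lambda p.\bigl(\langle q,r\rangle\leftarrow gp;\ \langle q',r'\rangle\leftarrow g'q;\ \eta\langle q',\mathsf t\,r\,r'\rangle\bigr).
\end{aligned}
$$

We claim that $\mathsf t$ sends realizers of $a=b$ and $b=c$ to a realizer of $a=c$. It is total by Lemma 2, which settles the case of numbers. For names, use induction on the rank of $b$. The induction hypothesis shows that $\mathsf c$ sends members of $I(a,b)$ and $I(b,c)$ to a member of $I(a,c)$, and likewise with $a$ and $c$ exchanged. This proves the claim.

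To realize $a=b\wedge b\in c\to a\in c$, open the second hypothesis and use transitivity. For $a\in b\wedge b=c\to a\in c$, open both hypotheses. This gives realizers of $a=b'$ and $b'\in c$ for some $b'$, and the previous case applies.

Substitution in the remaining atomic formulas is trivial, since a realized equation relates two names or two identical numbers. Substitution in all formulas follows by logic.

Using $\iota$ in one direction, and opening and substitution in the other, we obtain:

> $(*)$ Realizers of $\forall x\in a\,\varphi(x)$ are computably interconvertible with elements $g$ such that $gp\Vdash\varphi(c)$ for all $(p,c)\in a$.

### The axioms

For a set $C\subseteq V$, let $\overline C$ be the name $\{(\underline0,c):c\in C\}$. Then $\iota\underline0\Vdash c\in\overline C$ for all $c\in C$.

*Arithmetic.* Realizers of $\forall n\,\varphi(n)$ are interconvertible with elements $g$ satisfying $g\underline n\Vdash\varphi(n)$ for all $n$. Also

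$$\|\exists n\,\varphi(n)\|=J\{\langle\underline n,r\rangle:r\Vdash\varphi(n)\}.$$

So induction is realized by primitive recursion, and the other number axioms by computing their primitive recursive witnesses. The clauses immediately give that numbers are not sets and that only sets have members.

*Extensionality* follows from $(*)$ and the definition of equality.

*Infinity.* By $(*)$ and $\iota$, the name $\{(\underline n,n):n\in\omega\}$ is realized to be the set of all numbers.

*Separation.* Given $a$ and $\varphi$, let

$$b=\{(r,c):c\in\operatorname{ran}a,\ r\Vdash c\in a\wedge\varphi(c)\}.$$

By $(*)$ we realize $\forall x\in b\,(x\in a\wedge\varphi(x))$. Conversely, take a realizer of $x\in a\wedge\varphi(x)$. Opening its first component gives a realizer of $x=c$ for some $c\in\operatorname{ran}a$. Substitute $c$ for $x$, apply $\iota$, and substitute back to realize $x\in b$.

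In view of Separation, the next four axioms need only provide supersets.

*Pairing and Union.* Use $\overline C$ with $C=\{a,b\}$ and $C=\bigcup_{b\in\operatorname{ran}a}\operatorname{ran}b$, respectively. For Union, apply $(*)$ twice.

*Power Set.* Let $C$ be the set of names whose range is contained in $\operatorname{ran}a$. For any name $y$, the Separation witness $b$ for $\{x\in a:x\in y\}$ lies in $C$. From a realizer of $y\subseteq a$, Extensionality gives one of $y=b$, and hence one of $y\in\overline C$.

*Collection.* By Collection in the metatheory, choose a set $C\subseteq V$ such that

$$\bigcup_{b\in V}\|\varphi(c,b)\|=\bigcup_{b\in C}\|\varphi(c,b)\|\quad\text{for all }c\in\operatorname{ran}a.$$

For these $c$, opening a realizer of $\exists y\,\varphi(c,y)$, pairing with $\iota\underline0$ and applying $\eta$ realizes $\exists y\in\overline C\,\varphi(c,y)$. Now use $(*)$.

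*Set Induction.* By $(*)$, a realizer of the hypothesis yields an $f$ such that $fg\Vdash\varphi(a)$ whenever $gp\Vdash\varphi(c)$ for all $(p,c)\in a$. From $f$ compute a fixed point $g$ with $gp\simeq fg$ for all $p$. By induction on rank, $fg\Vdash\varphi(a)$ for every $a$.

Thus all theorems of IZF are realizable.

### Function quantifiers

Identify a function on $\omega$ with its graph, coded as a set of numbers. Let $\operatorname{Fun}(a)$ say that $a$ is such a graph. For $x\in\mathbb B$, put

$$\hat x=\{(\underline k,k):k\text{ codes a pair }(n,x(n))\}.$$

The formula $\hat x(n)=m$ has a realizer exactly when $x(n)=m$, and $\iota$ then supplies one. Hence we can compute a realizer of $\operatorname{Fun}(\hat x)$ from $x$.

Conversely, from a realizer of $\operatorname{Fun}(a)$ we can compute some $x\in\mathbb B$ and a realizer of $a=\hat x$. Indeed, for each $n$, totality gives an element

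$$d\in J\{\langle\underline m,r\rangle:r\Vdash a(n)=m\}.$$

Since single-valuedness is realized, only one $m$ can occur here. Call it $x(n)$. Lemma 1(c) computes it from $\mathsf u\pi_0d$, and opening $d$ realizes $a(n)=x(n)$. By $(*)$ we obtain a realizer of $\hat x\subseteq a$. This gives one of $a=\hat x$, because IZF proves that two total function graphs on $\omega$ are equal if one contains the other.

By substitution, we obtain two computable interconversions:

- Realizers of $\forall x\in\mathbb B\,\varphi(x)$ correspond to elements $g$ with $gx\Vdash\varphi(\hat x)$ for all $x\in\mathbb B$.
- Realizers of $\exists y\in\mathbb B\,\varphi(y)$ correspond to elements of $J\{\langle y,r\rangle:r\Vdash\varphi(\hat y)\}$.

### Realizers and solvers

Call a formula with number and function parameters *absolute* if it has a realizer only when it is true, and a realizer can be computed from the parameters whenever it is true.

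Primitive recursive relations and the formulas $x(n)=m$ are absolute. Absoluteness is preserved by $\wedge$, $\neg$, $\to$ and $\forall n$. For a true implication, ignore the argument and compute a realizer of the conclusion. Absoluteness is also preserved by $\exists n$ in front of a decidable formula, by search. Hence $\Pi^0_1$ and $\Sigma^0_1$ formulas are absolute, and so are the formulas $A$ and $S$ of Section 3.

Take a realizer of $\forall x\,(A(x)\to\exists y\,S(x,y))$ and an instance $x$. Compute a realizer of $A(\hat x)$, and from it an element of

$$J\{\langle y,r\rangle:r\Vdash S(\hat x,\hat y)\}.$$

Applying $\mathsf u\pi_0$ gives an element of $J\{y:S(x,y)\}$. Thus any realizer yields an $s$-solver. If there is no $s$-solver, then the principle has no realizer at all, so its negation is realizable.

Conversely, let $a$ be a computable $s$-solver. For a solution $y$ of $x$, let $r(x,y)$ be the computed realizer of $S(\hat x,\hat y)$. For every instance $x$,

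$$\mathsf u\bigl(\lambda y.\langle y,r(x,y)\rangle\bigr)(ax)\in J\{\langle y,r\rangle:r\Vdash S(\hat x,\hat y)\}.$$

This gives a computable realizer of the principle. Proposition 3 is proved, and with it the Theorem. ∎
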